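# Exact breakdown of the Bethe ansatz for interacting photons in a waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no two-photon eigenstate of a long array of atoms in a waveguide has Bethe form. For $N$ atoms at any non-Bragg spacing and with any nonzero anharmonicity, the minimal number of plane waves in every eigenstate lies between $N-4$ and $8N-12$. The maximal spatial Schmidt rank also grows linearly with $N$, which excludes any matrix-product ansatz of bounded size. The wave-vector map proposed earlier as the origin of chaos in this system is solved exactly. It is a shift by the wave vector of one polariton carrying the energy of the whole pair, and it is not chaotic. We also bound the number of waves in approximate Bethe states, and extend the obstruction to more than two photons.

*Introduction.* Atoms coupled to a waveguide combine a contact interaction between excitations with hopping of unlimited range [1]. Two excitations already show fermionization [2], interaction-induced localization [3] and self-induced Harper physics [4]. A basic question is whether any exact Bethe-type solution underlies this variety.

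Poshakinskiy, Zhong and Poddubny [5] argued that it does not. They noticed that a collision of two polaritons has two channels of relative motion. Collisions and edge reflections then generate a map of wave vectors with arbitrarily long orbits. They called this map chaotic and used its orbit lengths to classify numerically computed eigenstates. Their argument does not exclude a Bethe ansatz for any particular state, because an orbit may close, or only a few of its points may carry nonzero amplitude. Later work solved the scattering and bound-state problems in the infinite array [6,7]. Rigorous tests of nonintegrability based on local charges [8] concern short-range chains. To our knowledge, the question has remained open for the finite array.

In this Letter, we settle it for every two-photon eigenstate and find the exact order of growth of the number of waves. The mechanism is simple. Radiative decay makes the energy complex. At complex energy, a certain current increases monotonically along the orbits of the map, so they never close. An orbit cannot be truncated either, because the wave with the extreme current must scatter into a wave with a still larger one.

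*Model and main results.* The single-excitation Hamiltonian is $H_{mn}=-i\Gamma_0e^{i\varphi|m-n|}$, with $m,n=1\ldots N$ and $N\ge3$. We write $c=\cos\varphi$, $s=\sin\varphi$, and assume $s\ne0$. The polariton dispersion is $\omega(k)=\Gamma_0s/(\cos k-c)$. A two-photon eigenstate is a symmetric matrix $\psi\neq0$ obeying

$$H\psi+\psi H+D=E\psi,\qquad E=2\varepsilon. \tag{1}$$

Here $D$ is diagonal, $D_{nn}=\chi\psi_{nn}$, and the anharmonicity $\chi$ is real and nonzero. We include two-level atoms, $\chi=\infty$, for which $\psi_{nn}=0$ and $D$ is a Lagrange multiplier.

A *Bethe sum* is a function on $\mathbb Z^2$ of the form

$$F_{mn}=\sum_aP_a(m,n)\,e^{i(k_{1a}m+k_{2a}n)}, \tag{2}$$

with finitely many terms, complex wave vectors and polynomial prefactors. Its *size* is the dimension of the space spanned by its lattice translates. For constant prefactors, this is the number of distinct plane waves.

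**Theorem 1.** For any eigenstate, let $M$ be the smallest size of a Bethe sum that equals $\psi_{mn}$ for all $m<n$. Then

$$N-4\le M\le 8N-12 .$$

At $\chi=0$, eight waves suffice for every $N$. For the 120 atoms of Ref. [5], every eigenstate needs at least 116, including the fermionized ones.

The second result does not refer to plane waves. Cut the array after atom $\ell$, and let $X_\ell=(\psi_{mn})_{m\le\ell<n}$ describe one photon on each side. The number $S=\max_\ell\operatorname{rank}X_\ell\le N/2$ is a lower bound on the bond dimension of any exact open-boundary matrix-product representation.

**Theorem 2.** Every eigenstate has $S\ge(N-3)/6$. Every eigenstate of definite mirror parity has $S\ge(N-7)/4$.

By contrast, the Schmidt rank of a Bethe state is bounded independently of $N$ [9]. Theorem 2 also covers the ansatz of Ref. [5], which is written for $H\psi H$. Indeed, $H^{-1}$ is tridiagonal, so the corresponding block ranks differ by at most two.

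The proofs start from a local form of Eq. (1). It is known [3,10] that $H^{-1}=(A-c)/(\Gamma_0s)$, where $(Af)_m=(f_{m+1}+f_{m-1})/2$ with $f_0=e^{i\varphi}f_1$ and $f_{N+1}=e^{i\varphi}f_N$. Section S1 shows that $\operatorname{Im}E<0$ for every eigenstate. Define

$$\delta=\frac{\Gamma_0s}{E},\qquad \beta=c+\delta,\qquad g=\frac{2\delta\chi}{E-\chi},$$

with $g=-2\delta$ for two-level atoms. Then $\operatorname{Im}\beta\ne0$ and $g\ne0$. The matrix $\Phi=\psi-D/E$ equals $\psi$ off the diagonal and obeys

$$(A-\beta)\Phi(A-\beta)-\delta^2\Phi=\tfrac g2\,[\Delta(A-c)+(A-c)\Delta], \tag{3}$$

where $\Delta$ is the diagonal part of $\Phi$. The right-hand side vanishes for $|m-n|\ge2$. We call the homogeneous, translation-invariant version of Eq. (3) the *bulk equation*.

*Exact solution of the wave-vector map.* For a wave $(k_1,k_2)$, put $K=(k_1+k_2)/2$, $p=(k_2-k_1)/2$, $x=\cos K$ and $y=\cos p$. The pair $(x,y)$ is defined up to a common sign. The bulk equation gives $(\cos k_1-\beta)(\cos k_2-\beta)=\delta^2$, or

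$$x^2+y^2-2\beta xy=1+c^2-2c\beta. \tag{4}$$

For $\varphi\ll1$ this is the quadratic map of Ref. [5]. A reflection exchanges $x$ and $y$. An inelastic collision keeps $x$ and replaces $y$ by the other root, $y'=2\beta x-y$. Alternating these operations produces a chain of links $(x_j,x_{j+1})$ with $x_{j+1}+x_{j-1}=2\beta x_j$, as for any symmetric conic [11]. Setting $\beta=\cos\eta$, we obtain, away from degenerate conics,

$$x_j=R\cos(\theta+j\eta),\qquad R^2=1+\frac{\delta^2}{\sin^2\eta},\qquad \omega(\eta)=2\varepsilon. \tag{5}$$

For real $\eta$, the map is a rigid rotation. Its Lyapunov exponent is zero, and its orbits close exactly when $\eta/\pi$ is rational. At an actual eigenvalue, $\eta$ is not real and no orbit closes.

The regimes seen in Ref. [5] can now be located analytically, treating the energy as real. We call a maximal run of points with $|x_j|<1$ a *propagating segment*.

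In the limit $\varphi\to0$ at fixed $\eta$, one has $R=1/\cos(\eta/2)$. Propagation then requires $\theta+j\eta\in(\eta/2,\pi-\eta/2)$ modulo $\pi$. The forbidden arc has length $\eta$ and cannot be jumped. Every segment therefore has

$$v=\lceil\pi/\eta\rceil-2\quad\text{or}\quad v=\lceil\pi/\eta\rceil-1 \tag{6}$$

points. The quantity $\cos[(2\pi/\eta)\arcsin(x/R)]$ is constant along a segment. It is a second integral of motion for the propagating waves.

For finite spacing, let $0<\varphi<\pi/2$, $\varepsilon<0$ and $|x|<c$. The channels $y,y'$ are the roots of the monic quadratic $Q(y)$ defined by Eq. (4), and

$$Q(\pm1)=(x\mp c)(x\pm c\mp2\beta).$$

Both channels can propagate only if $Q(\pm1)>0$, that is, if $|x|<2\beta-c$. This condition is also sufficient, because it makes the roots real with mean $\beta x\in(-1,1)$. Inelastic collisions with $|x|<c$ thus exist exactly when

$$\varepsilon<-\Gamma_0\tan\varphi. \tag{7}$$

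For $\varphi\to0$ the threshold is $\eta=\pi/3$, or $\sin^{-2}(k_1/2)+\sin^{-2}(k_2/2)=4$. On the line $k_2=k_1+0.4$ scanned in Ref. [5], this gives $k_1\approx1.41$. The peak attributed there to chaos was found at $k_1\approx1.4$.

*Why a finite Bethe sum cannot close.* Suppose that $F$ solves the bulk equation on $\mathbb Z^2$ and agrees with $\Phi$ for $m\le n$ near the diagonal. Let $O_n=F_{n,n+1}-F_{n+1,n}$. Subtracting the bulk equation from Eq. (3) at $(n,n+1)$ and at $(n,n)$ gives the *contact conditions*

$$\begin{aligned}O_n&=g\,(F_{nn}+F_{n+1,n+1}),\\ F_{n-1,n+1}-F_{n+1,n-1}&=2\beta(O_n+O_{n-1})-4cgF_{nn}.\end{aligned} \tag{8}$$

The *edge conditions* are $F_{0,n}=e^{i\varphi}F_{1,n}$ and $F_{m,N+1}=e^{i\varphi}F_{m,N}$.

For $F=e^{iK(m+n)}f(n-m)$, the bulk equation is a fourth-order recurrence for $f$ with channels $y$ and $y'$. Equation (8) becomes

$$f(1)-f(-1)=2gxf(0),\qquad f(2)-f(-2)=4\beta x[f(1)-f(-1)]-4cgf(0).$$

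If only the channel $y$ is present, then $f(r+1)+f(r-1)=2yf(r)$, and these relations give

$$g\,(xy'-c)\,f(0)=0. \tag{9}$$

When $f(0)=0$, the first relation and the recurrence force $f\equiv0$. A nonzero single-channel solution therefore requires $xy'=c$. By Eq. (4), this implies $\{x^2,y'^2\}=\{1,c^2\}$.

**Lemma.** Let $\operatorname{Im}\beta\ne0$ and $g\neq0$. A Bethe sum that satisfies the bulk, contact and edge conditions on all of $\mathbb Z^2$ is zero. If none of its wave vectors equals $\pm\varphi$, the left edge condition alone suffices.

*Proof.* Suppose that the set $\Sigma$ of waves in $F$ is nonempty. Each wave lies on the conic (4), because the span of the translates of $F$ contains the corresponding pure exponential.

First consider reflections. For $(k_1,k_2)\in\Sigma$, a polynomial in the shift of $n$ turns $F$ into a nonzero function $h(m)e^{ik_2n}$ whose waves belong to $\Sigma$. This function still obeys the bulk equation and the left edge condition. For $\sin k_1\ne0$ it follows that

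$$h(m)\propto\sin k_1m-e^{i\varphi}\sin k_1(m-1),$$

while for $\sin k_1=0$ the reflected wave is the original one. Hence $(-k_1,k_2)\in\Sigma$ unless $k_1=-\varphi$. Likewise, $(k_1,-k_2)\in\Sigma$ unless $k_2=\varphi$. So $x$ and $y$ can be exchanged within $\Sigma$ for every wave except $(-\varphi,\varphi)$, which has $(x,y)=(1,c)$.

Now define the current

$$J(x,y)=\operatorname{sgn}(\operatorname{Im}\beta)\,\operatorname{Im}(y\bar x),\qquad J_*=\max_\Sigma|J|.$$

A reflection reverses its sign. We can therefore choose a wave in $\Sigma$ with $J=-J_*$ and $x\ne0$. For $J_*>0$, take a maximizing wave and reflect it if necessary. For $J_*=0$, take any wave and reflect it if $x=0$. This works because the origin does not lie on Eq. (4) for nonreal $\beta$.

The second channel of the chosen wave has

$$J(x,y')=J_*+2|\operatorname{Im}\beta|\,|x|^2>J_* .$$

Thus $y'\ne y$, and this channel is absent from $\Sigma$. Moreover $xy'\ne c$, since otherwise $x$ and $y'$ would be real.

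Finally, a polynomial in the diagonal shift turns $F$ into a nonzero function $e^{iK(m+n)}f(n-m)$. It obeys the bulk and contact conditions and contains only the channel $y$. This contradicts Eq. (9). ∎

Related chains of exponentials constrain the invariant measures of random walks in the quarter plane [12]. Sections S2 and S3 transfer the Lemma to the finite array and prove Theorems 1 and 2.

*Approximate states and more photons.* Exact bounds count even very weak waves. We now show that propagating waves cannot be discarded in an approximation either.

Consider two-level atoms and normalized eigenstates with $N\to\infty$. Let $\varphi$ converge, possibly to zero. Let $\beta$ converge to a real value different from the limit of $c$, with $\operatorname{Im}\beta=O(1/N)$. Suppose that

$$\sum_{m<n}\Big|\psi_{mn}-\frac1N\sum_{a=1}^MC_a\big(\tfrac mN,\tfrac nN\big)e^{i(k_{1a}m+k_{2a}n)}\Big|^2\to0. \tag{10}$$

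Here the wave vectors are real and converge to $M$ distinct points. The envelopes $C_a$ are fixed, continuous and nowhere zero on the closed triangle.

**Theorem 3.** If one limiting wave has $k_1\ne\pm k_2$, then every link of its propagating segment is represented among the limiting waves. In particular, for $\varphi\to0$,

$$M\ge2\pi/\eta-6 .$$

The orbit length, used in Ref. [5] as an empirical indicator, is thus a lower bound on the complexity of the approximation. The obstruction also persists at higher excitation numbers.

**Theorem 4.** Consider $\nu\ge3$ excitations in an array of two-level atoms. Suppose that an eigenstate equals a sum of $M$ distinct plane waves for $m_1<\dots<m_\nu$, with complex wave vectors different from $\pm\varphi$. Suppose also that, as in the Bethe ansatz, some wave occurs together with all its permutations. Then $M>(N-3\nu)/2$.

In summary, the wave-vector map is integrable, yet no two-photon eigenstate of a long array is a short Bethe sum or a matrix-product state of small bond dimension. The linear growth in Theorems 1 and 2 is optimal, although we do not claim that the constants are. The theorems do not decide the level statistics or Berry's random-wave hypothesis. They leave intact the irregular wave functions computed in Ref. [5], but that irregularity cannot be attributed to chaos of the map.

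# Supplementary Materials

## S1. Radiative decay and the local equation

Let $T=H^{-1}$ and $a_n=e^{i\varphi n}$. The scalar product of Eq. (1) with $\psi$ gives

$$\operatorname{Im}E\,\|\psi\|^2=-\Gamma_0\big(\|\psi a\|^2+\|\psi\bar a\|^2\big).$$

Suppose that $E$ is real, so that $\psi a=\psi\bar a=0$. The first and last rows and columns of $\Psi=H\psi H$ then vanish. Equation (1) reads

$$T\Psi+\Psi T-E\,T\Psi T=-D .$$

Let $\mu$ be the first nonzero row of $\Psi$, and let $\mu'$ be the last nonzero column in that row. By symmetry, $2\le\mu\le\mu'\le N-1$. The off-diagonal entry $(\mu-1,\mu'+1)$ of the equation gives $E\Psi_{\mu\mu'}=0$, so $E=0$. The entry $(\mu-1,\mu')$ then gives $\Psi_{\mu\mu'}=0$, a contradiction. Hence $\operatorname{Im}E<0$.

In particular, $E\neq0$ and $E\ne\chi$. For $\Phi=\psi-D/E$ we have $D=\gamma E\Delta$, where $\gamma=\chi/(E-\chi)$, or $\gamma=-1$ for two-level atoms. Equation (1) becomes

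$$H\Phi+\Phi H-E\Phi=-\gamma(H\Delta+\Delta H).$$

Multiplying by $T$ on both sides and using $ET=(A-c)/\delta$ gives Eq. (3), with $g=2\gamma\delta$.

No eigenstate is purely diagonal. Otherwise Eq. (1) would give $\psi_{mm}+\psi_{nn}=0$ for all $m\ne n$, so $\psi=0$ for $N\ge3$.

## S2. Number of plane waves

**Uniqueness.** Let $G$ belong to a translation-invariant space of dimension at most $M$. We use two facts.

(a) If $G$ vanishes at $M$ consecutive sites of a lattice line, it vanishes on that line. This follows from the Cayley–Hamilton theorem for the invertible shift.

(b) If $G$ vanishes at $(m_0+i,n_0-j)$ for all $i,j\ge0$ with $i+j\le M-1$, then $G=0$. To see this, consider the span of the evaluation functionals with $i+j\le t$. Once it stops growing with $t$, it is invariant under both shifts and their inverses, so it contains all evaluations. This happens by $t=M-1$.

**Lower bound.** Suppose that $F=\psi$ for $m<n$, with size $M\le N-5$.

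Equation (3) gives the bulk equation for $F$ at $m\ge2$, $n\le N-1$, $n-m\ge3$. This is a triangle with $i+j\le N-6$. By (b), the bulk equation holds everywhere.

Subtracting it from Eq. (3) at $(1,n)$ gives

$$(A_n-\beta)(F_{0,n}-e^{i\varphi}F_{1,n})=0,\qquad4\le n\le N-1,$$

where $A_n$ averages over $n\pm1$. By (a), this holds for all $n$. On the span of the translates of $F$, the operator $A_n-\beta$ is invertible, because $(A_m-\beta)(A_n-\beta)=\delta^2$ there. Its inverse is a polynomial in $A_n$, so the left edge condition follows. The right edge is treated in the same way.

Equation (3) at $(n-1,n+1)$ now gives $F_{nn}=\Phi_{nn}$ for $2\le n\le N-1$. Both contact conditions therefore hold for $3\le n\le N-2$, and by (a) they hold for all $n$. The Lemma gives $F=0$, contrary to Sec. S1. Thus $M\ge N-4$.

**Upper bound.** Put $B=(A-\beta)/\delta$, and let $e_m$ be the site basis. By Eq. (3), $B\Phi B-\Phi$ is tridiagonal. The numbers $e_1^TB^i\Phi B^je_N$ are therefore unchanged under $(i,j)\to(i+1,j+1)$ when $i+j\le N-3$. For $i+j\le N-1$ they depend only on $i-j$, and we denote them by $h_{i-j}$.

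Define polynomials $u_m(\xi)$ by

$$u_{m+1}+u_{m-1}=2(\beta+\delta\xi)u_m,\qquad u_0=e^{i\varphi},\quad u_1=1 .$$

For $1\le m\le N$, the polynomial $u_m$ has degree $m-1$, and $e_m=u_m(B)e_1$. Similarly, $e_n=u_{N+1-n}(B)e_N$. Hence

$$\Phi_{mn}=\mathcal L\big[u_m(\xi)\,u_{N+1-n}(1/\xi)\big]\quad(m\le n),\qquad\mathcal L[\xi^t]=h_t. \tag{S1}$$

For $m<n$, only the $2N-3$ moments with $|t|\le N-2$ enter. By Vandermonde interpolation, $\mathcal L$ acts on them as a weighted sum of evaluations at any $2N-3$ distinct nonzero points.

At a generic point $\xi$, the product in Eq. (S1) is a sum of four plane waves with $\cos k_1=\beta+\delta\xi$ and $\cos k_2=\beta+\delta/\xi$. Thus $M\le4(2N-3)$, which completes the proof of Theorem 1. ∎

## S3. Schmidt rank

The argument is a finite-interval version of Kronecker's relation between Hankel ranks and linear recurrences [13].

Suppose that $N\ge6S+4$, or that the state has definite parity and $N\ge4S+8$. Put $L=N-2S-2$. In both cases $L\ge2S+2$ and $2L\ge N$.

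By Eq. (S1), invertible triangular transformations take $X_\ell$ to $(h_{i-j})$ with $0\le i<\ell$ and $0\le j<N-\ell$. Taking square submatrices and reversing their columns, we find that

$$\mathsf H_t=(h_{t-S+i+j})_{0\le i,j\le S}\quad\text{is singular for }|t|\le L. \tag{S2}$$

**A recurrence for the moments.** At $\ell=S+1$ the rows are linearly dependent. Drop the vanishing end coefficients from this dependence. It shows that, on $[-L,0]$, the sequence $h$ agrees with a sequence $\tilde h$ on $\mathbb Z$ obeying a recurrence with nonzero end coefficients. Let $d\le S$ be the minimal order of such a recurrence, and let $q(\xi)$ be its polynomial. We allow $d=0$, meaning $\tilde h=0$.

Every $d\times d$ Hankel block of $\tilde h$ is nonsingular. Otherwise a dependence among its rows would propagate along the sequence and give a shorter recurrence.

Suppose that the first disagreement to the right occurs at $t_*\le L+d$. In $\mathsf H_{t_*-d}$, replace each row $i=S,\ldots,d$ by the combination of rows $i-d,\ldots,i$ given by $q$. The new rows vanish for $i+j<S+d$ and are nonzero for $i+j=S+d$.

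The resulting matrix is block triangular. Its upper left block is a $d\times d$ Hankel block of $\tilde h$. Its lower right block is antitriangular with nonzero antidiagonal. It is therefore nonsingular, contrary to Eq. (S2). The same argument applies to the left, and so

$$h_t=\tilde h_t\qquad\text{for }|t|\le L+d. \tag{S3}$$

**Application of the Lemma.** Define $F$ on $\mathbb Z^2$ by Eq. (S1), with $\tilde h$ in place of $h$ and with $u_m$ extended by its recurrence. It satisfies the bulk equation and both edge conditions.

Its functional factors through the $d$-dimensional ring $\mathcal Q=\mathbb C[\xi^{\pm1}]/(q)$. The $\mathcal Q$-valued solutions of the two second-order recurrences in $m$ and $n$ form a translation-invariant free module of rank four. Hence $F$ is a Bethe sum of size at most $4d$.

By Eq. (S3), $F=\Phi$ whenever $m\le n$, $m\le L+d+1$ and $n\ge N-L-d$. The contact conditions thus hold for $N+1-L-d\le n\le L+d$. This interval contains

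$$N-4S-4+2d \tag{S4}$$

sites. If $N\ge6S+4$, this number is at least $4d$. Fact (a) and the Lemma then give $F=0$.

For definite parity, $h_{-t}=\pm h_t$. The sequence $\tilde h_t\mp\tilde h_{-t}$ has order at most $2d$ and vanishes for $|t|\le L+d$, so it is zero. Thus $q$ is self-reciprocal up to a constant. Multiplying it by at most $(\xi-1)(\xi+1)$ makes it palindromic of even degree. Therefore $\sigma=\xi+1/\xi$ generates a subring of $\mathcal Q$ of dimension at most $d/2+1$.

On the rank-four module, the diagonal shift $U$ satisfies

$$U^4-4c_1c_2(U^3+U)+(4c_1^2+4c_2^2-2)U^2+1=0,\qquad c_{1,2}=\beta+\delta\xi^{\pm1}.$$

The coefficients are polynomials in $\sigma$. The minimal polynomial of $U$ over $\mathbb C$ therefore has degree at most $2d+4$. For $N\ge4S+8$, the count (S4) is at least this large. The contact conditions again extend to all $n$, and $F=0$.

**The corners.** We have shown that $\Phi_{mn}=0$ for $m\le n$, $m\le L+1$ and $n\ge N-L$. It remains to exclude states supported near the two ends of the array.

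Suppose that rows $\mu-1$ and $\mu$ vanish in all columns $n\ge\mu-1$. This holds for $\mu=L+1$, since $2L\ge N$. By symmetry, $\Phi_{\mu+1,\mu-1}=\Phi_{\mu+1,\mu}=0$. Equation (3) at $(\mu,n)$, for $n=\mu,\ldots,N-1$, then successively gives $\Phi_{\mu+1,n+1}=0$.

Induction in $\mu$ removes the right corner, and the mirror argument removes the left one. Thus $\Phi=0$ and $\psi=0$. This contradiction proves Theorem 2. ∎

## S4. Approximate Bethe states

Below, $\alpha>0$ is small and $o(1)$ refers to $N\to\infty$ at fixed $\alpha$. Constants in $O(\cdot)$ are independent of $N$ and $\alpha$.

Equation (3) at $(n-1,n+1)$ expresses $\Phi_{nn}$ through off-diagonal entries. Hence $\Phi$ has bounded norm, apart from its two corner entries, which we do not use. Pairing Eq. (3) with a smoothly windowed plane wave inside the triangle shows that every limiting wave lies on Eq. (4).

**Collisions.** Take a wave $a$ with limiting values $|x|,|y|,|y'|<1$ and $y'\ne y$. Suppose that neither wave of the channel $y'$ with the same total momentum is present. Choose a smooth window $\zeta$, supported inside $(0,1)$, with $\int\zeta(X)C_a(X,X)\,dX\ne0$. Using the value of $K$ for wave $a$ at finite $N$, set

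$$f(r)=\sum_{n-m=r}\zeta\big(\tfrac{m+n}{2N}\big)\,e^{-iK(m+n)}\Phi_{mn}.$$

Apply the same summation to Eq. (3). Shifting the window by one site changes it by $O(1/N)$. Thus $f$ obeys the equations of relative motion with an error $e(r)$ satisfying

$$|e(r)|\le\text{const}\cdot N^{-1/2}\sum_{|r'-r|\le2}\|\Phi\|_{r'},$$

where $\|\Phi\|_{r'}$ is the norm on the diagonal $n-m=r'$. By Cauchy–Schwarz, $\sum_{0\le r\le\alpha N}|e(r)|=O(\sqrt\alpha)$.

The four characteristic roots $e^{ip_j}$ have distinct limits. Their moduli are $1+O(1/N)$, because $\operatorname{Im}\beta=O(1/N)$. Variation of constants gives

$$f(r)=\sum_{j=1}^4b_je^{ip_jr}+O(\sqrt\alpha),\qquad0\le r\le\alpha N,$$

where the $b_j$ are fitted to $f(0),\ldots,f(3)$. The equations at $r=0,1$ show that this exponential sum obeys the contact conditions up to $O(N^{-1/2})$.

Average $f(r)e^{-ip_jr}$ over $1\le r\le\alpha N$. The result is $b_j+O(\sqrt\alpha)+o(1)\max_l|b_l|$. It is also the scalar product of $\psi$ with a vector of norm $O(\alpha^{-1/2})$. So the $b_j$ are bounded at fixed $\alpha$, and $\psi$ may be replaced by the sum in Eq. (10) with error $o(1)$.

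For the two absent waves, the average tends to zero by the Riemann–Lebesgue lemma. Their amplitudes are therefore $O(\sqrt\alpha)+o(1)$. Since $|x|,|y'|<1$, we have $xy'\ne c$. The linear system leading to Eq. (9) is then uniformly invertible, and the other two amplitudes are equally small.

Consequently $f=O(\sqrt\alpha)+o(1)$ on the whole interval. However, its average against wave $a$ tends to a nonzero multiple of $\int\zeta C_a\,dX$ as $N\to\infty$ and then $\alpha\to0$. This is a contradiction.

**Reflections.** Let $|x|,|y|<1$, which excludes $k_1=\pm\varphi$. Assume $\sin k_1\ne0$, since otherwise there is nothing to prove. Apply the same argument to

$$h(m)=\sum_n\zeta(n/N)\,e^{-ik_2n}\Phi_{mn},\qquad0\le m\le\alpha N,$$

with $\int\zeta(Y)C_a(0,Y)\,dY\ne0$. This function obeys a second-order recurrence with limiting roots $e^{\pm ik_1}$ and total error $O(\sqrt\alpha)$. The exact condition $h(0)=e^{i\varphi}h(1)$ makes its two amplitudes comparable. Hence $(-k_1,k_2)$ is present. The right edge similarly gives $(k_1,-k_2)$.

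**Counting.** These two steps generate the whole propagating segment, with both orientations of each link. For $\varphi\to0$, its $v$ points are distinct and give at least $v-1$ ordered pairs $(x,y)$ up to a common sign. Each pair is represented by at least two different waves, $\pm(k_1,k_2)$. Equation (6) yields $M\ge2(v-1)\ge2\pi/\eta-6$, proving Theorem 3. ∎

## S5. More than two excitations

**Decay.** Let $\sigma_n$ be the atomic lowering operators and put $a_\pm=\sum_ne^{\pm i\varphi n}\sigma_n$. The Hamiltonian is

$$\mathcal H=-i\Gamma_0a_-^\dagger a_-+\mathcal N,\qquad\mathcal N=2\Gamma_0\sum_{m<n}\sin[\varphi(n-m)]\,\sigma_m^\dagger\sigma_n .$$

Its anti-Hermitian part is $-\frac{i\Gamma_0}{2}(a_+^\dagger a_++a_-^\dagger a_-)$. A real eigenvalue therefore requires $a_-\psi=0$. Since $\mathcal N$ is nilpotent, it also requires $\mathcal N\psi=0$.

Take the configuration in the support of $\psi$ with the largest $\sum_j2^{m_j}$, and let $m_1$ be its leftmost excitation. If $m_1=1$, removing this excitation gives a component of $a_-\psi$ with exactly one nonzero contribution. If $m_1>1$, moving it to $m_1-1$ gives such a component of $\mathcal N\psi$. Both cases are impossible, so $\operatorname{Im}E<0$.

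**Reduction to a pair.** Suppose that $M\le(N-3\nu)/2$. The symmetric wave function obeys $(\sum_jH_j-E)\psi=-D$, with $D$ supported on coinciding coordinates. Multiplication by $\prod_jT_j$ makes this equation local.

Let $G_j$ shift all of $m_j,\ldots,m_\nu$ by one site. A polynomial of degree at most $M-1$ in the $G_j$ isolates any one of the $M$ waves. Apply it to the local equation at $m_j=3j-1$. All sites involved are distinct and lie inside the array. It follows that $E=\sum_j\omega(k_j)$ for every wave.

Since $E$ is not real and $\nu\ge3$, every wave has a pair whose energy $E'=\omega(k_a)+\omega(k_b)$ is not real. The permutation hypothesis supplies a wave with such a pair in the first two positions.

Put $N'=N-M-3\nu+7\ge M+7$. Isolate the wave vectors $k_3,\ldots,k_\nu$ of this wave by a polynomial in $G_3,\ldots,G_\nu$, and evaluate at $m_j=N'+2+3(j-3)$ for $j\ge3$. These coordinates stay below $N$, and their stencils meet neither each other nor the first $N'$ sites.

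The result is a nonzero symmetric function $\tilde\psi(m_1,m_2)$ on those sites. It vanishes on the diagonal and is a sum of at most $M$ waves above it. Each $T_j$ with $j\ge3$ acts as the nonzero number $1/\omega(k_j)$. Hence

$$T\tilde\psi+\tilde\psi T-E'\,T\tilde\psi T=-T\tilde DT\qquad(m_1,m_2\le N'-1),$$

with $\tilde D$ diagonal. The matrix $\tilde\psi-\tilde D/E'$ therefore obeys Eq. (3) for two-level atoms at the nonreal energy $E'$ in this corner.

The argument of Sec. S2 gives the bulk equation and the left edge condition everywhere. It also gives the contact conditions at $N'-5\ge M$ consecutive sites, and hence at all sites. The one-edge form of the Lemma implies $\tilde\psi=0$. This contradiction proves Theorem 4. ∎
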